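\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-round Ramsey games without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph whose $2$-density $m_2(H)$ drops when some edge is removed and let $p = cn^{-1/m_2(H)}$, where $c>0$ is any constant. Conlon, Das, Lee and M\'esz\'aros showed that, with high probability, no $2$-colouring of $G_{n,p}$ that avoids monochromatic copies of $H$ can continue to do so once $\omega(1)$ random edges are added. They also proved an analogue for three colours. Their argument rests on the sparse regularity lemma and a sparse counting lemma of K{\L}R type.

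We give a short proof of both statements that uses neither regularity nor any container or transference theorem. Beyond first and second moment estimates, it needs only Ramsey's theorem and Janson's inequality.
\end{abstract}

\section{Introduction}

Many theorems of extremal combinatorics are known to survive the passage from a complete graph to a sparse random one. The model for such results is the theorem of R\"odl and Ruci\'nski~\cite{RR93, RR95} on Ramsey properties of $G_{n,p}$. Its original proof was difficult, but a short one was later found by Nenadov and Steger~\cite{NS16} using hypergraph containers~\cite{BMS15, ST15}. The purpose of this note is to give a short proof of a theorem about what happens just below the R\"odl--Ruci\'nski threshold.

We begin with some notation. Let $d_2(J) = (e(J)-1)/(v(J)-2)$, with the conventions that $d_2(K_2) = 1/2$ and that $d_2(J) = 0$ when $J$ is edgeless. The \emph{$2$-density} of $H$ is $m_2(H) = \max_{J \subseteq H} d_2(J)$ and its \emph{density} is $m(H) = \max_{J \subseteq H} e(J)/v(J)$. An edge-colouring is \emph{$H$-free} if it has no monochromatic copy of $H$.

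\begin{thm}[R\"odl--Ruci\'nski]
If $H$ contains a cycle and $r \ge 2$, there are $C > c > 0$ such that, with high probability, $G_{n,p}$ has an $H$-free $r$-colouring when $p \le cn^{-1/m_2(H)}$ and has none when $p \ge Cn^{-1/m_2(H)}$.
\end{thm}

Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali~\cite{FKRRT03} discovered that, for triangles, the colourings which exist when $c$ is a small constant are very fragile: a player who commits to one of them is defeated by a sparse second round of random edges. Conlon, Das, Lee and M\'esz\'aros~\cite{CDLM20} extended this to a class of graphs that includes all strictly $2$-balanced ones, and showed that it does not hold for every graph. Theirs is the result we reprove.

\begin{theorem}[Conlon--Das--Lee--M\'esz\'aros] \label{thm:main}
Suppose that $H$ has an edge $h$ with $m_2(H \setminus h) < m_2(H)$. Fix $c > 0$, put $p = cn^{-1/m_2(H)}$ and let $q_2 = \omega(n^{-2})$ and $q_3 = \omega(n^{-1/m(H)})$. With high probability, $G = G_{n,p}$ has both of the following properties.
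\begin{itemize}
\item[(a)] Each $H$-free $2$-colouring of $G$ extends to an $H$-free $2$-colouring of $G \cup G_{n,q_2}$ with probability $o(1)$.
\item[(b)] Each $H$-free $3$-colouring of $G$ extends to an $H$-free $3$-colouring of $G \cup G_{n,q_3}$ with probability $o(1)$.
\end{itemize}
Here the second random graph is independent of $G$ and the $o(1)$ terms are uniform over colourings.
\end{theorem}

The proof in~\cite{CDLM20} takes a sparse regular partition of the coloured graph, finds two monochromatic cliques of different colours through one vertex of the reduced graph by an iterative argument, and then invokes the sparse counting lemma of Conlon, Gowers, Samotij and Schacht~\cite{CGSS14}. To our knowledge, it has remained the only proof for general $H$. For triangles, Alon, Morris and Samotij~\cite{AMS23} have since used containers to study the game at lower densities.

We make two changes. First, the structure we have to count has $2$-density strictly below $m_2(H)$, which leaves a power of $n$ to spare. With this much room, the regularity and counting lemmas can be replaced by a one-page sampling argument, Lemma~\ref{lem:sampling}. Second, the analysis of the reduced graph is replaced by a single application of Ramsey's theorem.

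Several of the ideas have earlier sources. From~\cite{CDLM20} we keep the forced pairs, the forcing graph of Section~\ref{sec:forcing}, the use of a second moment to control overcounting and the final deduction of the theorem; all that we need is proved again here. The plan of combining Ramsey's theorem with a union bound over a small family of dense graphs is that of Nenadov and Steger~\cite{NS16}. Lemma~\ref{lem:sampling} is a weak container statement. Its closest relative is Nenadov's probabilistic container theorem~\cite{N21}, where containers are also defined by degrees into random samples. That theorem works within a constant factor of the threshold and needs an inner iteration and the deletion method, both of which the spare room lets us omit. Sampling also underlies the dense model theorems of Conlon and Gowers~\cite{CG16} and of Nenadov~\cite{N26}, while exchanging sparse graphs for dense ones an edge at a time recalls the densification method of Conlon, Fox and Zhao~\cite{CFZ14}.

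\section{The forcing graph} \label{sec:forcing}

From now on, $H$, $h$, $c$, $p$ and $G$ are as in Theorem~\ref{thm:main}, and we write $v = v(H)$ and $\lambda = m_2(H)$. Note that $\lambda > 1$ exactly when $H$ contains a cycle, and that
\begin{equation} \label{eq:H}
e(J) - 1 \le \lambda \cdot (v(J) - 2) \quad \text{for all } J \subseteq H \text{ with } e(J) \ge 1.
\end{equation}

\begin{definition}
The \emph{forcing graph} $F$ is built from an independent set $V(H)$ of \emph{roots}. For each edge $g$ of $H$, we attach two copies of $H \setminus h$, the \emph{first} and \emph{second petals} at $g$, by identifying the ends of $h$ with the ends of $g$. All other vertices of the petals are new. We write $w = v(F)$ and $k = e(F)$.
\end{definition}

This is the reduced $2$-fold edge-rooted product of~\cite{CDLM20}, and part (b) below is a case of Lemma~2.3(c) there.

\begin{lemma} \label{lem:density}
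The forcing graph has the following properties.
\begin{itemize}
\item[(a)] If $J \subseteq F$ contains $r$ roots, then $e(J) \le \lambda \cdot (v(J) - r)$.
\item[(b)] If $\lambda > 1$, then $m_2(F) < \lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a petal at $g$ contains $u$ non-root vertices of $J$. The edges of $J$ in this petal, together with $g$, form a subgraph of $H$ on $u+2$ vertices. By~\eqref{eq:H}, $J$ has at most $\lambda u$ edges in the petal. Now sum over all petals.

(b) It suffices to show that $e(J) - 1 < \lambda \cdot (v(J)-2)$ whenever $J \subseteq F$ has at least two edges and no isolated vertex. This follows from (a) if $J$ contains at least two roots, and from $m_2(H \setminus h) < \lambda$ if $J$ lies in one petal. Otherwise, $J$ is the union of $s \ge 2$ graphs $J_1, \dots, J_s$, each with an edge, that lie in different petals and overlap in at most one root. Then $\sum_i (v(J_i) - 1) \le v(J) - 1$, so~\eqref{eq:H} gives
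\[
e(J) \le \sum_{i=1}^s \big( \lambda \cdot (v(J_i) - 1) - (\lambda - 1) \big) \le \lambda \cdot (v(J) - 1) - s(\lambda - 1) < \lambda \cdot (v(J) - 2) + 1. \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

We identify graphs on $[n]$ with their edge sets and write $\ol{Y} = K_n \setminus Y$. Copies are labelled: a \emph{copy} of a graph $L$ is an injection $\psi \colon V(L) \to [n]$, and it lies in $Y$ if it sends every edge of $L$ into $Y$. We always take $n$ to be large, and implied constants depend only on $H$ and $c$.

\subsection{An overview of the proof}

Let the colours be $1$, $2$ and $3$. We regard a $2$-colouring as a $3$-colouring that omits colour $3$.

\begin{definition}
Given a colouring of $G$, a pair of vertices is an \emph{$a$-base} if it is the image of $h$ under a copy of $H \setminus h$ whose edges all have colour $a$. A pair is \emph{$\chi$-forced} if it is a base for both colours other than $\chi$. A copy of $H$ in $K_n$ is \emph{$\chi$-forced} if all its edges are.
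\end{definition}

In an $H$-free extension of the colouring, a $\chi$-forced edge must have colour $\chi$. The theorem will therefore follow quickly from the next statement.

\begin{proposition} \label{prop:forced}
Suppose that $e(H) \ge 2$ and that $\zeta = \zeta(n) > 0$ tends to zero. With high probability, for every $H$-free $3$-colouring of $G$, there is a colour $\chi$ for which at least $\zeta n^v$ copies of $H$ are $\chi$-forced.
\end{proposition}

If there are few forced copies, then, for any two colours $a$ and $b$, few copies of $F$ have their first petals in colour $a$ and their second petals in colour $b$. The sampling lemma turns this into a statement about dense graphs. It gives graphs $U_1, U_2, U_3$, taken from a small family, such that colour $a$ is rare in $U_a$ and each $\ol{U_a \cup U_b}$ has few copies of $F$. By Ramsey's theorem, some $U_a \cap U_b$ must then have many copies of $H$. But $G$ is almost monochromatic on $U_a \cap U_b$, so Janson's inequality yields a monochromatic copy of $H$.

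\subsection{Some preliminaries}

All our second moment calculations use the same observation: for fixed graphs $J \subseteq L$,
\begin{equation} \label{eq:pairs}
\text{there are } O(n^{2v(L) - v(J)}) \text{ pairs } (\psi, \psi') \text{ of copies of } L \text{ with } \psi(V(J)) \subseteq \psi'(V(L)).
\end{equation}

We use Janson's inequality~\cite{J90} in the following form (see also~\cite[Theorem 2.14]{JLR00}).

\begin{theorem} \label{thm:janson}
Let $E_1, \dots, E_t \subseteq K_n$ be non-empty and not necessarily distinct. Put $\mu = \sum_i q^{|E_i|}$ and $\Delta = \sum q^{|E_i \cup E_j|}$, where the second sum is over all ordered pairs $(i,j)$ with $E_i \cap E_j \neq \emptyset$, including those with $i = j$. Then $G_{n,q}$ contains none of the $E_i$ with probability at most $\exp(-\mu^2/(2\Delta))$.
\end{theorem}

Let $\Phi(q) = \min \{ n^{v(J)} q^{e(J)} : J \subseteq H,\ e(J) \ge 1 \}$. For a family of at least $\gamma n^v$ copies of $H$, we have $\mu \ge \gamma n^v q^{e(H)}$. Classifying pairs of copies by the graph $J$ of their common edges, \eqref{eq:pairs} gives $\Delta = O(n^{2v} q^{2e(H)}/\Phi(q))$. Hence,
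\begin{equation} \label{eq:janson}
\mathbb{P}[G_{n,q} \text{ contains no copy from the family}] \le \exp\big(-\Omega(\gamma^2 \Phi(q))\big).
\end{equation}
A standard thinning trick (compare~\cite{RR95}) makes this estimate robust.

\begin{corollary} \label{cor:robust}
For every $\gamma > 0$, there is $\beta > 0$ with the following property. If $W \subseteq K_n$ contains at least $\gamma n^v$ copies of $H$, then the probability that all copies of $H$ in $G \cap W$ can be destroyed by deleting at most $\beta n^2 p$ edges is at most $\exp(-\beta n^2 p)$.
\end{corollary}

\begin{proof}
Keep each edge of $G$ independently with probability $1/2$, obtaining $G' \sim G_{n,p/2}$. By~\eqref{eq:H}, $\Phi(p/2) = \Omega(n^2 p)$. So, if $\beta$ is small, \eqref{eq:janson} shows that $G' \cap W$ has no copy of $H$ with probability at most $\exp(-2\beta n^2 p)$. On the other hand, given any $G$ for which a suitable set of edges exists, $G'$ misses that set with probability at least $2^{-\beta n^2 p}$. The probability we want is thus at most $2^{\beta n^2 p} \exp(-2\beta n^2 p) \le \exp(-\beta n^2 p)$.
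\end{proof}

\subsection{The sampling lemma}

List the edges of $F$ as $f_1, \dots, f_k$. For $A_1, \dots, A_k \subseteq K_n$, let $N(A_1, \dots, A_k)$ be the number of copies $\psi$ of $F$ with $\psi(f_j) \in A_j$ for all $j$.

\begin{lemma} \label{lem:sampling}
Suppose that $\lambda > 1$, fix $0 < \eps < 1$ and put $\delta = (\eps/4)^{k+1}$. There is a family $\mc Y$ of $\exp(o(n^2 p))$ subgraphs of $K_n$, not depending on $G$, such that the following holds with high probability. Whenever $A_1, \dots, A_k \subseteq G$ satisfy $N(A_1, \dots, A_k) \le \delta n^w p^k$, there are $Y_1, \dots, Y_k \in \mc Y$ with
\[
|A_j \cap Y_j| \le \eps n^2 p \ \text{ for all } j \qquad \text{and} \qquad N(\ol{Y_1}, \dots, \ol{Y_k}) \le \eps n^w.
\]
\end{lemma}

\begin{proof}
Write $M_j = n^{w-2} p^{k-j}$ and, for a copy $\psi$ of $F$, let $\psi_{>j} = \{\psi(f_i) : i > j\}$. We first isolate what we need from $G$. For $j \in [k]$, let $Q_j$ count the pairs $(\psi, \psi')$ of copies of $F$ with
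\[
\psi(f_j) = \psi'(f_j), \qquad \psi_{>j} \cap \psi'_{>j} \neq \emptyset \qquad \text{and} \qquad \psi_{>j} \cup \psi'_{>j} \subseteq G.
\]
Classify the pairs satisfying the first two conditions by the graph $J \subseteq F$ formed by $f_j$ and those $f_i$ with $i > j$ and $\psi(f_i) \in \psi'_{>j}$. Then $e(J) \ge 2$ and, by~\eqref{eq:pairs},
\[
\EE Q_j = \sum_J O\big(n^{2w - v(J)} p^{2(k-j) - (e(J) - 1)}\big) = n^2 M_j^2 \sum_J O\big(n^{2 - v(J)} p^{1 - e(J)}\big).
\]
By Lemma~\ref{lem:density}(b), the last sum is $O(n^{-2\eta})$ for some constant $\eta > 0$. By the inequalities of Markov and Chebyshev, we therefore have, with high probability,
\[
Q_j \le n^{2-\eta} M_j^2 \ \text{ for all } j \qquad \text{and} \qquad |G| \le n^2 p.
\]
Fix such a $G$ and let $A_1, \dots, A_k$ be as in the statement.

Put $\delta_j = (\eps/4)^{k+1-j}$. We choose $Y_1, \dots, Y_k$ in turn so that, for $0 \le j \le k$,
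\begin{equation} \label{eq:hybrid}
N(\ol{Y_1}, \dots, \ol{Y_j}, A_{j+1}, \dots, A_k) \le \delta_j n^2 M_j.
\end{equation}
For $j = 0$ this is our assumption and for $j = k$ it implies the required bound. Suppose that $Y_1, \dots, Y_{j-1}$ have been chosen. Form $S$ by keeping each edge of $G$ independently with probability $\theta = (\log n)^{-2}$ and, for each $x \in K_n$, define
\begin{align*}
D(x) &= N(\ol{Y_1}, \dots, \ol{Y_{j-1}}, \{x\}, A_{j+1}, \dots, A_k), \\
D_S(x) &= \theta^{-(k-j)} N(\ol{Y_1}, \dots, \ol{Y_{j-1}}, \{x\}, A_{j+1} \cap S, \dots, A_k \cap S).
\end{align*}
Taking expectations over $S$, we have $\EE D_S(x) = D(x)$. Thus, by~\eqref{eq:hybrid} for $j-1$,
\[
\EE \sum_{x \in A_j} D_S(x) \le \delta_{j-1} n^2 M_{j-1} = \tfrac{1}{4} \eps \delta_j n^2 p M_j.
\]
For two copies counted by $D(x)$, the events $\psi_{>j} \subseteq S$ and $\psi'_{>j} \subseteq S$ are independent unless the pair is counted by $Q_j$. Hence, $\sum_x \operatorname{Var} D_S(x) \le \theta^{-2k} Q_j$ and, by the Cauchy--Schwarz inequality,
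\[
\EE \sum_{x \in K_n} |D_S(x) - D(x)| \le \big(n^2 \theta^{-2k} Q_j\big)^{1/2} \le \theta^{-k} n^{2 - \eta/2} M_j \le \tfrac18 \delta_j n^2 M_j.
\]
Also, $\EE |S| \le \theta n^2 p$. Each of these three non-negative random variables exceeds four times its mean with probability at most $1/4$, so we can fix an $S$ with
\[
\sum_{x \in A_j} D_S(x) \le \eps \delta_j n^2 p M_j, \qquad \sum_{x \in K_n} |D_S(x) - D(x)| \le \tfrac12 \delta_j n^2 M_j, \qquad |S| \le 4 \theta n^2 p.
\]
Now set
\begin{equation} \label{eq:rule}
Y_j = \{ x \in K_n : D_S(x) > \delta_j M_j \}.
\end{equation}
The first bound gives $|A_j \cap Y_j| \le \eps n^2 p$. The second gives~\eqref{eq:hybrid}, whose left-hand side is
\[
\sum_{x \notin Y_j} D(x) \le \binom{n}{2} \delta_j M_j + \tfrac12 \delta_j n^2 M_j \le \delta_j n^2 M_j.
\]

Finally, \eqref{eq:rule} computes $Y_j$ from $Y_1, \dots, Y_{j-1}$ and the sets $A_i \cap S$ with $i > j$, with no other reference to $G$. So $Y_j$ is determined by $j$ and a list of at most $k^2$ sets, each of at most $s = 4\theta n^2 p$ pairs. Let $\mc Y$ consist of all graphs that arise from such lists. Then $|\mc Y| \le k n^{2k^2 s} = k \exp(8k^2 n^2 p/\log n)$, as required.
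\end{proof}

\subsection{Finding colour-forced copies}

We now prove the key proposition, starting with the main case.

\begin{proof}[Proof of Proposition~\ref{prop:forced} when $H$ contains a cycle]
By Ramsey's theorem, there is an $R$ such that, whenever six graphs cover $K_n$, every set of $R$ vertices contains a $K_w$ lying in one of them. Averaging over these sets, one of the six graphs contains at least $\gamma n^w$ copies of $K_w$, where $\gamma > 0$ depends only on $w$. Take $\beta$ from Corollary~\ref{cor:robust}, set $\eps = \min\{\gamma/2, \beta/(3k)\}$ and take $\delta$ and $\mc Y$ from Lemma~\ref{lem:sampling}. Let $\mc W$ be the family of all graphs $U \cap U'$, where $U$ and $U'$ are each a union of $k$ members of $\mc Y$. For each copy $\sigma$ of $H$ in $K_n$, let $Z(\sigma)$ be the number of copies of $F$ in $G$ that agree with $\sigma$ on the roots.

We claim that, with high probability,
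\begin{itemize}
\item[(i)] the conclusion of Lemma~\ref{lem:sampling} holds,
\item[(ii)] for every $W \in \mc W$ with at least $\gamma n^v$ copies of $H$, the graph $G \cap W$ still contains a copy of $H$ after any set of at most $\beta n^2 p$ edges is deleted and
\item[(iii)] $\sum_\sigma Z(\sigma)^2 \le \delta^2 \zeta^{-1} n^{2w-v} p^{2k}$.
\end{itemize}
Since $|\mc W| \le |\mc Y|^{2k} = \exp(o(n^2p))$, (ii) follows from Corollary~\ref{cor:robust} and the union bound. The sum in (iii) counts pairs of copies of $F$ in $G$ that agree on the roots. Classify these by the graph $J \subseteq F$ formed by all $v$ roots and the edges which the first copy shares with the second. By~\eqref{eq:pairs} and Lemma~\ref{lem:density}(a),
\begin{equation} \label{eq:second}
\EE \sum_\sigma Z(\sigma)^2 = \sum_J O\big(n^{2w - v(J)} p^{2k - e(J)}\big) = O\big(n^{2w-v} p^{2k}\big).
\end{equation}
As $\zeta \to 0$, (iii) follows from Markov's inequality.

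Fix a graph $G$ satisfying (i)--(iii). Suppose that it has an $H$-free colouring, with colour classes $G_1, G_2, G_3$, in which fewer than $\zeta n^v$ copies of $H$ are $\chi$-forced for each $\chi$. Given colours $a < b$, with third colour $\chi$, put $A_j = G_a$ if $f_j$ lies in a first petal and $A_j = G_b$ if it lies in a second petal. Every copy of $F$ counted by $N(A_1, \dots, A_k)$ restricts on the roots to a $\chi$-forced copy of $H$. By the Cauchy--Schwarz inequality and (iii),
\[
N(A_1, \dots, A_k) \le \sum_{\sigma\ \chi\text{-forced}} Z(\sigma) \le \Big( \zeta n^v \sum_\sigma Z(\sigma)^2 \Big)^{1/2} \le \delta n^w p^k.
\]
Thus (i) supplies graphs $Y_1, \dots, Y_k \in \mc Y$, half of them attached to colour $a$ and half to colour $b$.

Do this for all three pairs of colours and let $U_a$ be the union of the $k$ graphs attached to colour $a$. Then, for all distinct $a$ and $b$,
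\[
|G_a \cap U_a| \le k \eps n^2 p \qquad \text{and} \qquad \ol{U_a \cup U_b} \text{ contains at most } \eps n^w \text{ copies of } F.
\]
Every edge of $K_n$ either lies in two of $U_1, U_2, U_3$ or lies outside two of them. So the six graphs $U_a \cap U_b$ and $\ol{U_a \cup U_b}$ cover $K_n$, and one of them has at least $\gamma n^w$ copies of $K_w$. Since $F \subseteq K_w$ and $\eps < \gamma$, this graph must be of the form $W = U_a \cap U_b \in \mc W$. Since $v \le w$, it contains at least $\gamma n^v$ copies of $H$. At most $2k\eps n^2 p \le \beta n^2 p$ edges of $G \cap W$ have colour $a$ or $b$. By (ii), there is a copy of $H$ avoiding them all. This copy is monochromatic in the third colour, a contradiction.
\end{proof}

The hypothesis of Theorem~\ref{thm:main} also admits a few forests, which we handle directly.

\begin{proof}[Proof of Proposition~\ref{prop:forced} when $H$ is a forest]
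A forest with at least one edge has $2$-density $1/2$ if its maximum degree is one and $1$ otherwise. Hence, $p = c/n$ and $H \setminus h$ has maximum degree one. In particular, every component of $H$ is a path with at most three edges, and the ends of $h$ lie in different components of $H \setminus h$.

The number of components of $G$ that are paths with three edges has mean $(\frac12 c^3 e^{-4c} + o(1))n$ and variance $O(n)$, so it is $\Omega(n)$ with high probability. In an $H$-free colouring, fewer than $3v$ of these components are monochromatic, since any $v$ of the same colour would contain $H$. Each of the others has a vertex that meets two colours. We thus find colours $a \neq b$ and a set $X$ of $\Omega(n)$ vertices, all in different components, each of which meets both $a$ and $b$.

Choosing an edge of colour $a$ at each vertex of $X$ gives a matching. We can embed $H \setminus h$ in this matching with the ends of $h$ at any two prescribed vertices of $X$, so every pair in $X$ is an $a$-base. Likewise, every such pair is a $b$-base. All $\Omega(n^v)$ copies of $H$ inside $X$ are therefore forced in the third colour.
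\end{proof}

\subsection{Completing the proof}

If $e(H) = 1$, then $m(H) = 1/2$. In both parts, the second random graph then has an edge with high probability, and any edge gives a monochromatic copy of $H$. We may therefore assume that $e(H) \ge 2$.

For part (a), apply Proposition~\ref{prop:forced} with $\zeta = (n^2 q_2)^{-1/2}$. A colouring that omits colour $3$ has no $3$-bases, so the proposition must give $\chi = 3$. Each pair is the image of $h$ under at most $2n^{v-2}$ copies of $H$, so at least $\zeta n^2/2$ pairs are $3$-forced. None of them can be given colour $1$ or $2$, and $G_{n,q_2}$ avoids them all with probability at most $\exp(-\zeta n^2 q_2/2) = o(1)$.

For part (b), the definition of $m(H)$ shows that $\Phi(q_3) \to \infty$, so we may apply Proposition~\ref{prop:forced} with $\zeta = \Phi(q_3)^{-1/4}$. By~\eqref{eq:janson}, $G_{n,q_3}$ contains a $\chi$-forced copy of $H$ with probability at least $1 - \exp(-\Omega(\Phi(q_3)^{1/2})) = 1 - o(1)$. An $H$-free extension would have to give every edge of this copy colour $\chi$, which is impossible. This proves Theorem~\ref{thm:main}. \qed

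\section{Concluding remarks}

As in~\cite{CDLM20}, the typical event for $G$ in our proof depends on $q_2$ and $q_3$, through $\zeta$. This dependence can be removed, because Proposition~\ref{prop:forced} in fact holds for a constant $\zeta = \zeta(c,H) > 0$. For forests, we have already shown this. In the main case, we used $\zeta \to 0$ only for (iii), and there the deletion method of R\"odl and Ruci\'nski~\cite{RR95} can replace Markov's inequality, as follows.

Let $\mu = K n^{2w-v} p^{2k}$, with $K$ constant, be an upper bound for the expectation in~\eqref{eq:second} and put $t = \lceil \log n \rceil$. Suppose that more than $2\mu$ of the pairs counted by $\sum_\sigma Z(\sigma)^2$ survive the deletion of any set of at most $2kt$ edges. Choosing greedily, we find more than $(2\mu)^t$ sequences of $t$ mutually edge-disjoint pairs in $G$. By independence, the expected number of such sequences is at most $\mu^t$, so this happens with probability at most $2^{-t}$. Hence, with high probability, there is a set $T$ of $O(\log n)$ edges such that $G \setminus T$ satisfies (iii) with $\zeta = \delta^2/(2K)$. We then run the same proof with $G_a \setminus T$ in place of $G_a$ and delete $T$ as well in the last step, which is allowed since $2k\eps n^2 p + |T| \le \beta n^2 p$.

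The hypothesis on $h$ enters the main case only through Lemma~\ref{lem:density}(b), where it provides the room to sample. The problem raised in~\cite{CDLM20} of determining exactly which graphs satisfy the conclusions of Theorem~\ref{thm:main} is not settled by our argument.

\end{document}
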